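\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerlettered}{Theorem}
\newenvironment{lettered}[1]{\renewcommand\theinnerlettered{#1}\innerlettered}{\endinnerlettered}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Minimal expansions of Laurent series fields]{Minimal expansions of Laurent series fields and Hensel minimality}
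\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed, real closed or pseudofinite field of characteristic zero. We consider expansions of $k(\!(t)\!)$ which define no new subset of the line in any model. We show that in such a structure a single finite set prepares any definable family of subsets of the line parametrized by leading terms. If there are definable Skolem functions, we deduce that the structure is $1$-h-minimal and has cell decomposition with preparation. For these fields, this answers a question asked by Cluckers in 2003. On the way we prove that $0$-h-minimality and $1$-h-minimality coincide on every discretely valued field of residue characteristic zero. This settles the discretely valued case of a question of Cluckers, Halupczok and Rideau-Kikuchi.
\end{abstract}

\maketitle

The cell decomposition theorem of Knight, Pillay and Steinhorn \cite{KPS} describes all sets and functions definable in an o-minimal structure, starting from a hypothesis on subsets of the line alone. Macpherson and Steinhorn \cite{MS} turned that hypothesis into a general recipe: require that an expansion define no new set in one variable, and that this remain true in all elementarily equivalent structures. For $p$-adic fields one obtains $P$-minimality \cite{HM}. In 2003, Cluckers proposed to apply the recipe to fields such as $\mathbb{C}(\!(t)\!)$, and asked whether, given definable Skolem functions, it leads to cell decomposition and to the preparation of definable functions \cite[Open Problem 4]{CluV}. The theory of these fields went on to be built on other axioms, first $b$-minimality \cite{CLoe} and then Hensel minimality \cite{CHR}; see \cite{CluS} for a recent survey. We show that, for Laurent series over the usual residue fields, the original recipe and Skolem functions already imply Hensel minimality.

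By a \emph{Laurent field} we mean a henselian valued field of residue characteristic zero whose value group is a $\ZZ$-group. An expansion is \emph{minimal} if it obeys the recipe relative to the language of valued fields. It is \emph{Pas-minimal} if it does so relative to the Denef--Pas language, which includes an angular component map. The standard examples come from analytic structures \cite{CL}, and both properties pass to intermediate languages. A finite set $C$ \emph{prepares} $X\subseteq K$ if every ball meeting both $X$ and its complement contains a point of $C$. We write $\RV$ for $K^\times/(1+\mm)\cup\{0\}$, where $\mm$ is the maximal ideal.

In Theorems (A), (C) and (D) below, $K$ is a minimal or Pas-minimal Laurent field whose residue field is algebraically closed, real closed or pseudofinite. The proofs use weaker hypotheses, which also cover Pas-minimal expansions of $\mathbb{Q}_p(\!(t)\!)$.

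\begin{lettered}{(A)}
For every definable $X\subseteq K\times\RV^n$ there is a finite set which prepares all the fibres $X_p$, $p\in\RV^n$.
\end{lettered}

In particular, $K$ is polynomially bounded. The idea behind Theorem (A) is due to Cubides Kovacsics and Delon \cite{CD}. Given a definable chain of balls with empty intersection in a $P$-minimal field, they select one ball branching off the chain at each level, and observe that the union of these balls cannot be semialgebraic. Together with the work of Darni\`ere and Halupczok \cite{DH}, this leads to a $p$-adic counterpart of Theorem (A). We apply their construction to the tree of all balls which meet both some $X_p$ and its complement. Since the residue field is now infinite, a node of this tree could have infinitely many children, and the main work is to exclude this. Minimality alone does not give the conclusion over arbitrary valued fields: it fails in the $C$-minimal fields of Delon \cite{Del}, which are not definably complete.

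The weakest form of Hensel minimality, $0$-h-minimality, asks that the finite set in Theorem (A) be definable over the same parameters as $X$. Most of the geometry developed in \cite{CHR}, including the Jacobian property, Taylor approximation and t-stratifications, needs the stronger axiom of $1$-h-minimality. It is asked in \cite{CHR} whether the first axiom implies the second. Our next theorem makes no assumption on the residue field or on the structure it carries.

\begin{lettered}{(B)}
Every $0$-h-minimal structure on a valued field of residue characteristic zero with value group $\ZZ$ is $1$-h-minimal.
\end{lettered}

The two theorems combine as follows.

\begin{lettered}{(C)}
If $K$ has definable Skolem functions, then it is $1$-h-minimal.
\end{lettered}

It suffices in fact that balls algebraic over a subset of $K$ contain points algebraic over it. Theorem (A) also gives the following answer to Cluckers' question.

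\begin{lettered}{(D)}
If $K$ has definable Skolem functions, then it has cell decomposition with preparation of definable functions.
\end{lettered}

The decomposition of sets is a compactness argument, as in the $p$-adic theorem of Mourgues \cite{Mou}; the substance lies in the preparation. The latter was obtained for $P$-minimal fields in \cite{DH,CD}. For Laurent fields it was known in the algebraic and analytic languages \cite{Pas,CL}. Both questions above were asked for a wider class of valued fields than ours, and we make no claim about value groups that are not $\ZZ$-groups.

Section 1 contains the definitions and the results we quote. Theorem (A) is proved in Section 2. In Section 3 we study definable functions and prove Theorems (B), (C) and (D).

\section{Preliminaries}

Throughout, $K$ is a valued field of residue characteristic zero, possibly with additional structure, whose value group $\Gamma$ has a least positive element $1$. We write $v$ for the valuation, $k$ for the residue field and $\rv\colon K\to\RV$ for the quotient map. We set $\RV^\times=\RV\setminus\{0\}$ and regard $k$ as a subset of $\RV$. The valuation factors through $\RV$, and each fibre of $v\colon\RV^\times\to\Gamma$ is a coset of $k^\times$.

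The sets $k$, $\Gamma$, $\RV$ and the set of balls are treated as imaginary sorts. Definable means definable with parameters. Our theorems pass to elementary substructures, so we assume that $K$ is sufficiently saturated. A \emph{model} is a small elementary substructure $M$, and we also write $e\in M$ when $e$ is an imaginary definable over $M$.

\subsection{Balls and preparation}

A \emph{ball} is a set $B_\gamma(a)=\{x\in K: v(x-a)\geq\gamma\}$ with $\gamma\in\Gamma$. Its \emph{parent} is $B_{\gamma-1}(a)$, and it is a \emph{child} of its parent. The children of a ball are in definable bijection with $k$, so there are infinitely many. A ball is \emph{next to} $c\in K$ if it does not contain $c$ but its parent does. These are exactly the balls $c+\rv^{-1}(\xi)$ with $\xi\in\RV^\times$. A \emph{tree} is a set of balls closed under passing to larger balls.

A set $X\subseteq K$ \emph{cuts} a ball if the ball meets both $X$ and $K\setminus X$. Thus $C$ prepares $X$ when it meets every ball cut by $X$. For non-empty finite $C$ this is the notion of $1$-preparation of \cite{CHR}. We say that $C$ prepares a function on $K$ if it prepares all its fibres. Equivalently, the function is constant on every ball disjoint from $C$.

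\begin{remark}\label{rem:prep}
Suppose that a finite set $C$ prepares $X$. Every point of $X$ which is not interior to $X$ belongs to $C$. In particular, $X$ is contained in $C$ or contains a ball. Moreover, $X$ cuts at most $|C|$ members of any family of pairwise disjoint balls.
\end{remark}

The next lemma comes from \cite{CHR}. We recall its short proof.

\begin{lemma}\label{lem:code}
For each $r$ there is a $\emptyset$-definable map which assigns to a set $F\subseteq K$ with $|F|\leq r$ and to a point $y\in F$ a tuple $\kappa(F,y)\in\RV^r$, and which is injective in $y$ for each $F$.
\end{lemma}

\begin{proof}
Put $F_0=F$. Given $F_i$, let $m_i$ be the mean of its elements, and put $\kappa_i=\rv(y-m_i)$ and $F_{i+1}=\{z\in F_i:\rv(z-m_i)=\kappa_i\}$. The elements $z-m_i$, for $z\in F_i$, add up to zero. As $k$ has characteristic zero, they cannot all have the same leading term unless $|F_i|=1$. Hence $F_r=\{y\}$, and this set is determined by $F$ and $(\kappa_0,\dots,\kappa_{r-1})$.
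\end{proof}

\subsection{Minimality conditions}

Let $\cL_0$ be either the language of valued fields or the Denef--Pas language. The latter has an angular component map $\ac\colon K\to k$, the ring language on $k$ and the Presburger language on $\Gamma$. An expansion of a Laurent field is \emph{minimal} in the first case, and \emph{Pas-minimal} in the second (compare \cite[Definition 2]{CluV}), if in every elementarily equivalent structure all definable subsets of the line are $\cL_0$-definable. We isolate the consequences that we need.

\begin{definition}
We call $K$ \emph{admissible} if it expands a Laurent field and satisfies the following conditions.
\begin{enumerate}
\item[(P)] Every definable subset of $K$ is prepared by some finite set.
\item[(V)] Every definable subset of $\Gamma$ is definable in the Presburger language.
\item[(O)] Every definable function $k\to\Gamma$ has finite image.
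\item[(R)] Algebraic closure, over any small set of parameters, has the exchange property on $k$; or the structure induced on $k$ has definable Skolem functions.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:admissible}
A minimal or Pas-minimal Laurent field is admissible if $k$ is algebraically closed, real closed or pseudofinite. A Pas-minimal Laurent field is also admissible if $k$ is $p$-adically closed.
\end{lemma}

\begin{proof}
We use two standard consequences of relative quantifier elimination \cite{Pas,Fle,CHR}. Every $\cL_0$-definable subset of $K$ is prepared by a finite set. Every $\cL_0$-definable subset of $k\times\Gamma$ is a finite union of products of a set definable in the ring $k$ with a Presburger set. The first fact gives (P). Pulling subsets of $\Gamma$ and $k$ back to $K$, the second gives (V), and shows that definable subsets of $k$ are definable in the ring $k$. By compactness, every definable family of subsets of $k$ is contained in a family definable in the ring $k$.

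If $k$ is algebraically closed, real closed or $p$-adically closed, the induced structure is therefore strongly minimal, o-minimal or $P$-minimal. It then has the exchange property (see \cite{HM} for the last case).

Suppose that $k$ is pseudofinite. By \cite{CDM}, the sets definable in the ring $k$ carry a finitely additive probability measure with the following property: in any definable family, the finite sets have bounded size and the infinite sets have measure bounded away from zero. So, given infinitely many infinite sets in a definable family, there are points lying in arbitrarily many of them. Now suppose that $a,b\in k$ satisfy $a\in\acl(Ab)\setminus\acl(A)$ and $b\notin\acl(Aa)$. Choose a formula $\varphi(x,y)$ over $A$, true of $(a,b)$, such that every $\varphi(k,b')$ has at most $N$ elements. As $a'$ runs through the infinitely many conjugates of $a$ over $A$, the sets $\varphi(a',k)$ are infinite and no point lies in more than $N$ of them. This contradiction proves (R).

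It remains to check (O) for a definable $F\colon k\to\Gamma$. In the Pas-minimal case, the set $\{x\in K^\times: F(\ac(x))=v(x)\}$ is $\cL_0$-definable. Hence the graph of $F$ on $k^\times$ is a finite union of products, and $F$ has finite image.

In the minimal case, $F$ has only finitely many infinite fibres. This follows from strong minimality, from o-minimality, or from the measure. Let $Y$ be the definable set of values with non-empty finite fibre. If $Y$ were infinite, then by (V) there would be intervals $I$ for which $I\cap Y$ is finite and arbitrarily large. The sets $F^{-1}(I\cap Y)$ would then be finite of unbounded size, which is impossible in a family definable in the ring $k$.
\end{proof}

We say that $\Gamma$ is \emph{definably well-ordered} if each non-empty definable subset which is bounded below has a least element. This follows from (V). It also holds in every structure elementarily equivalent to one with value group $\ZZ$. It provides definable choice functions for definable families of non-empty subsets of $\Gamma^n$: choose, one coordinate at a time, an element of least absolute value, preferring the non-negative one. Note also that an element of $\Gamma$ which is algebraic over a set is definable over it.

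By compactness, (V) holds uniformly in definable families. We may therefore apply the results of Cluckers \cite{CluP} on Presburger-minimal structures to the structure induced on the value group of a model.

\begin{theorem}[Cluckers]\label{thm:pres}
Assume \textup{(V)}, and let $g\colon\Gamma\to\Gamma$ be definable over a model $M$. There is a finite partition of $\Gamma$ into $M$-definable sets, on each of which $m\,g(\gamma)=a\gamma+\beta$ for some integers $m\geq1$ and $a$, and some $\beta\in\Gamma(M)$. \qed
\end{theorem}

\begin{remark}\label{rem:orth}
Under (O), every definable function $k^n\to\Gamma$ has finite image. Indeed, by induction the image is finite once the first coordinate is fixed, and its size is bounded by saturation. Listing it in increasing order gives finitely many definable functions of the first coordinate, to which (O) applies. Consequently, if $M$ is a model, $w\in k^n$ and $\gamma\in\Gamma\cap\acl(Mw)$, then $\gamma\in M$.
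\end{remark}

\subsection{Hensel minimality}

Following \cite{CHR}, $K$ is \emph{$0$-h-minimal} if for every small $A\subseteq K$, each $(A\cup\RV)$-definable subset of $K$ is prepared by a finite $A$-definable set. The definition of \emph{$1$-h-minimality} allows, in addition, one parameter from a finer quotient of $K^\times$, and asks for a correspondingly finer preparation. We only need it through the following criterion \cite[Theorem 2.9.1]{CHR}, stated here in additive notation for our value groups.

\begin{theorem}[Cluckers--Halupczok--Rideau-Kikuchi]\label{thm:criterion}
Suppose that for every small $A\subseteq K\cup\RV$ and every $A$-definable $f\colon K\to K$ the following hold.
\begin{enumerate}
\item[(T1)] There is a finite $A$-definable set $C$ such that, for every ball $B$ disjoint from $C$, there is $\nu\in\Gamma\cup\{\infty\}$ with
\begin{equation}\label{eq:scale}\tag{E1}
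v(f(x)-f(x'))=\nu+v(x-x')\quad\text{for all distinct }x,x'\in B.
\end{equation}
\item[(T2)] Only finitely many fibres of $f$ are infinite.
\end{enumerate}
Then $K$ is $1$-h-minimal. \qed
\end{theorem}

\section{Families parametrized by leading terms}

In this section $K$ is admissible. For $\xi\in\RV^\times$ we write $D_\xi=\rv^{-1}(\xi)$.

\subsection{Definable trees}

We begin with the version for trees of the construction of \cite{CD}. Selecting balls by a congruence condition on their radii is a device also used by Johnson \cite[Section 2]{Joh}.

\begin{lemma}\label{lem:comb}
Let $Z$ be a definable tree in which every ball has a child outside $Z$. Then there is a finite set which meets the parent of every ball in $Z$.
\end{lemma}

\begin{proof}
Say that $x\in K$ \emph{leaves $Z$ at $\gamma$} if $B_\gamma(x)\in Z$ and $B_{\gamma+1}(x)\notin Z$. Since $Z$ is a tree, there is at most one such $\gamma$ for each $x$. Consider the definable set
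\[
W=\{x\in K: x\text{ leaves $Z$ at an element of }2\Gamma\}.
\]
Let $D\in Z$ have radius $\gamma$, and let $B\in Z$ be its parent. The points of a child of $D$ outside $Z$ leave $Z$ at $\gamma$. The points of a child of $B$ outside $Z$ leave $Z$ at $\gamma-1$. Exactly one of $\gamma$ and $\gamma-1$ is even, so $W$ cuts $B$. Any finite set preparing $W$ is therefore as required.
\end{proof}

\subsection{Preparation of families}

To apply Lemma \ref{lem:comb} we must bound the branching of the relevant tree. We first show that infinitely many of the balls $D_\xi$ cannot be definably split into boundedly many pieces, even without naming the pieces.

\begin{lemma}\label{lem:split}
Let $E$ be a definable equivalence relation on $K^\times$, and suppose that each ball $D_\xi$ meets at most $r$ classes. Then all but finitely many $D_\xi$ are contained in a single class.
\end{lemma}

\begin{proof}
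The group $G=1+\mm$ acts transitively on each $D_\xi$ by multiplication. It is divisible by Hensel's lemma. For $g\in G$ and $\xi\in\RV^\times$, set
\[
W_g=\{x\in K^\times: x\mathrel{E}gx\},\qquad H_\xi=\{g\in G: D_\xi\subseteq W_g\}.
\]
Each $H_\xi$ is a subgroup of $G$. By (P), Remark \ref{rem:prep} and saturation, there is $N$ such that every $W_g$ cuts at most $N$ of the balls $D_\xi$.

Fix $g\in G$, and suppose that none of $W_g,W_{g^2},\dots,W_{g^r}$ cuts $D_\xi$. For $x\in D_\xi$, two of the points $x,gx,\dots,g^rx$ are equivalent. So $W_{g^j}$ meets $D_\xi$ for some $1\leq j\leq r$, and hence contains it. It follows that $g^{r!}\in H_\xi$. Since $G$ is divisible, we conclude that each element of $G$ lies in $H_\xi$ for all but at most $rN$ values of $\xi$.

Thus any $rN+1$ of the subgroups $H_\xi$, with distinct indices, cover $G$. By Neumann's lemma \cite{Neu}, a group covered by finitely many subgroups has one of them of finite index. A divisible group has no proper subgroup of finite index. So $H_\xi=G$ for all but at most $rN$ values of $\xi$, and for these $D_\xi$ lies in one class.
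\end{proof}

\begin{proposition}\label{prop:local}
Let $X\subseteq K\times\RV^n$ be definable, and let $Z$ be the tree of balls cut by some fibre $X_p$. For every $c\in K$, only finitely many balls next to $c$ belong to $Z$.
\end{proposition}

\begin{proof}
After a translation, $c=0$. Treating separately the possible sets of vanishing coordinates of $p$, we may suppose that $p$ ranges over $(\RV^\times)^n$. Put
\[
I_\xi=\{p: X_p\text{ cuts }D_\xi\},\qquad Y=\{\xi\in\RV^\times: I_\xi\neq\emptyset\},
\]
and assume for a contradiction that $Y$ is infinite. Let $M$ be a model over which $X$ is defined. Choose an $M$-definable function $\lambda\colon Y\to\Gamma^n$ with $\lambda(\xi)\in v(I_\xi)$. Our first aim is to find, possibly after enlarging $M$, elements $\xi\in Y$ and $p\in I_\xi$ and a finite tuple $w$ from $k$ such that
\begin{equation}\label{eq:select}\tag{E2}
\xi\notin\acl(Mw)\quad\text{and}\quad p\in\acl(Mw\xi).
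\end{equation}

\medskip
\emph{Case 1:} Some fibre of $v\colon Y\to\Gamma$ is infinite. Enlarge $M$ so that this fibre lies over an element of $\Gamma(M)$, and pick $\xi\notin M$ in it. Dividing by an element of $\RV(M)$ of the same valuation, we see that $\xi$ is interdefinable over $M$ with some $u\in k$. By Remark \ref{rem:orth}, $\lambda(\xi)\in M$. Dividing again by elements of $\RV(M)$, we identify $\{p\in I_\xi: v(p)=\lambda(\xi)\}$ with a non-empty $Mu$-definable set $J\subseteq k^n$.

We now use (R). If $k$ has Skolem functions, then $J$ has a point in $\dcl(Mu)$, and \eqref{eq:select} holds with $w$ empty. If exchange holds, take any $z\in J$, and let $w$ be a maximal subtuple of $z$ which is algebraically independent over $Mu$. Then $z\in\acl(Mwu)$, and $u\notin\acl(Mw)$ by exchange. This gives \eqref{eq:select}.

\medskip
\emph{Case 2:} All fibres of $v\colon Y\to\Gamma$ are finite. Then $v(Y)$ is infinite, and we pick $\xi\in Y$ such that $\gamma=v(\xi)$ is not in $M$. Since $\xi\in\acl(M\gamma)$, the coordinates of $\lambda(\xi)$ are definable over $M\gamma$. By Theorem \ref{thm:pres} there are integers $m\geq1$ and $a_i$, and elements $b_i\in\RV^\times(M)$, with
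\[
m\,\lambda_i(\xi)=a_i\gamma+v(b_i)\qquad(1\leq i\leq n).
\]
Take $p\in I_\xi$ with $v(p)=\lambda(\xi)$, and set $w_i=p_i^m\,\xi^{-a_i}\,b_i^{-1}\in k^\times$. The $m$-th power map on $\RV^\times$ has finite kernel, so $p\in\acl(Mw\xi)$. By Remark \ref{rem:orth}, $\gamma\notin\acl(Mw)$, and hence $\xi\notin\acl(Mw)$. Again \eqref{eq:select} holds.

\medskip
In both cases there is an $Mw$-definable family of finite sets $F_\eta\subseteq\RV^n$, indexed by $\eta\in\RV^\times$ and of size at most some $r$, such that $p\in F_\xi$. The set $Y'=\{\eta: F_\eta\cap I_\eta\neq\emptyset\}$ is $Mw$-definable and contains $\xi$, so it is infinite. Declare $x,x'\in K^\times$ equivalent if they lie in the same ball $D_\eta$ and belong to the same sets $X_q$ with $q\in F_\eta$. This definable relation has at most $2^r$ classes in each $D_\eta$, and at least two when $\eta\in Y'$. That contradicts Lemma \ref{lem:split}.
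\end{proof}

By Lemma \ref{lem:admissible}, the following statement contains Theorem (A) of the introduction.

\begin{lettered}{(A)}
Let $K$ be admissible and let $X\subseteq K\times\RV^n$ be definable. Then some finite set prepares all the fibres $X_p$.
\end{lettered}

\begin{proof}
Let $Z$ be the tree of balls cut by some $X_p$. If $B$ is a ball and $c\in B$, then all children of $B$ but one are next to $c$. By Proposition \ref{prop:local}, $B$ has a child outside $Z$. Lemma \ref{lem:comb} now provides a finite set $C_0$ meeting the parent of every ball in $Z$.

A ball in $Z$ which is disjoint from $C_0$ is thus next to a point of $C_0$. By Proposition \ref{prop:local} again, there are only finitely many such balls. Adding to $C_0$ one point from each of them, we obtain a finite set which meets every ball in $Z$.
\end{proof}

Applied to graphs, Theorem (A) shows that every definable function $K\to\RV$ is prepared by a finite set.

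\begin{corollary}
Every admissible field is polynomially bounded: for each definable $f\colon K\to K$ there are $N\in\mathbb{N}$ and $\gamma_0\in\Gamma$ such that $v(f(x))\geq Nv(x)$ whenever $v(x)<\gamma_0$.
\end{corollary}

\begin{proof}
Let $C$ prepare $\rv\circ f$. When $v(x)$ is sufficiently negative, the ball $D_{\rv(x)}$ is disjoint from $C$, so $v(f(x))$ depends only on $\rv(x)$. By (O), $v\circ f$ then takes finitely many values on each set $\{x: v(x)=\gamma\}$. The least of these values, where it is not $\infty$, is a definable function of $\gamma$. We conclude by Theorem \ref{thm:pres}.
\end{proof}

\section{Definable functions and Hensel minimality}

\subsection{Increments}

In this subsection we drop admissibility. We only assume that $\Gamma$ is definably well-ordered and that the conclusion of Theorem (A) holds:
\begin{enumerate}
\item[(U)] Every definable family of subsets of $K$ indexed by $\RV^n$, $n\geq0$, is prepared by a finite set.
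\end{enumerate}
Call a small set $A\subseteq K$ \emph{full} if every $(A\cup\RV)$-definable subset of $K$ is prepared by a finite subset of $A$. By Remark \ref{rem:prep}, a full set $A$ contains every element of $K$ which is algebraic over $A\cup\RV$.

The proof of the next proposition examines how a function acts on the leading terms of differences. Local versions of this idea appear in \cite{CD2,Joh}. Here it is used on a whole type at once, and for the function together with its inverse.

\begin{proposition}\label{prop:functions}
Let $A$ be full and let $f\colon K\to K$ be $(A\cup\RV)$-definable.
\begin{enumerate}
\item On every ball $B$ disjoint from $A$, \eqref{eq:scale} holds for some $\nu\in\Gamma\cup\{\infty\}$.
\item If $f^{-1}(y)$ is infinite, then $y\in A$.
\end{enumerate}
\end{proposition}

\begin{proof}
All types are taken over $A\cup\RV$. Fix $x\in K\setminus A$, and let $P$ be the set of points with the same type as $x$. We claim that $P$ is the union of the balls which contain $x$ and are disjoint from $A$. Such balls exist by saturation, and they lie in $P$ because $A$ is full. Conversely, let $x'\neq x$, and suppose that the smallest ball containing $x$ and $x'$ contains some $c\in A$. Then $v(x-x')\leq v(x-c)$, so $\rv(x-c)\neq\rv(x'-c)$ and $x'\notin P$. This proves the claim. It follows that
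\[
\Delta(P)=\{v(x'-x''): x',x''\in P,\ x'\neq x''\}
\]
is a non-empty final segment of $\Gamma$, and that $B_\gamma(x')\subseteq P$ for all $x'\in P$ and $\gamma\in\Delta(P)$.

\medskip
\emph{Step 1:} If $f$ is constant on some ball around $x$, then $f(x)\in A$ and $f$ is constant on $P$.

This is clear if $f$ is constant on $K$. Otherwise there is a least $\rho$ such that $f$ is constant on $D=B_\rho(x)$. Let $B$ be the parent of $D$, and suppose first that $B$ is disjoint from $A$. All points of $B$ then have the type of $x$, so $f$ is constant on each child of $B$. The singletons contained in $f(B)$ thus form a definable family indexed by $k$. By (U) and Remark \ref{rem:prep}, $f(B)$ is finite. For $x'\in B$, the tuple
\[
\kappa\bigl(f(B_{\rho-1}(x')),f(x')\bigr)=\kappa\bigl(f(B),f(x')\bigr)
\]
of Lemma \ref{lem:code} is determined by the type of $x'$, so it does not depend on $x'$. Hence $f$ is constant on $B$, contrary to the choice of $\rho$.

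Therefore $B$ contains some $c\in A$. The ball $D$ is either $B_\rho(c)$ or next to $c$, so it is $(A\cup\RV)$-definable. It follows that $P\subseteq D$. Also $f(x)$ is definable over $A\cup\RV$, and so belongs to $A$.

Step 1 gives (2), since an infinite fibre contains a ball, and a ball contains points outside the small set $A$. It also gives (1), with $\nu=\infty$, for the balls contained in $P$. From now on we assume that $f$ is constant on no ball around $x$.

\medskip
\emph{Step 2:} The function $f$ has an inverse on $P$.

Put $y=f(x)$. Then $y\notin A$, as otherwise $f$ would be constant on $P$. Let $F_y$ be the set of points of $f^{-1}(y)$ which are not interior to it. This set is finite by Remark \ref{rem:prep}, and it contains $x$. Since $x$ is determined by $F_y$ and $\kappa(F_y,x)$, we have $x=g(y)$ for some $(A\cup\RV)$-definable $g\colon K\to K$. Let $Q$ be the set of points with the same type as $y$. Both $f$ and $g$ preserve equality of types, and the equations $g(f(x))=x$ and $f(g(y))=y$ belong to the types of $x$ and $y$. Hence $f\colon P\to Q$ and $g\colon Q\to P$ are mutually inverse bijections.

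\medskip
\emph{Step 3:} Call $(\xi,\zeta)\in(\RV^\times)^2$ an \emph{increment} if there are $x',x''\in P$ with
\[
\rv(x''-x')=\xi\quad\text{and}\quad\rv(f(x'')-f(x'))=\zeta.
\]
We show that any two increments $(\xi,\zeta)$ and $(\xi',\zeta')$ satisfy
\begin{equation}\label{eq:order}\tag{E3}
v(\xi')>v(\xi)\iff v(\zeta')>v(\zeta).
\end{equation}

The existence of a point $x''\in K$ satisfying the two equations is a condition on the type of $x'$. Any such $x''$ lies in $P$, because $v(\xi)\in\Delta(P)$. So an increment can be realized starting from any point of $P$, and increments can be performed one after another.

By (U), some finite set $C$ prepares the function $x'\mapsto\rv(f(x')-f(x))$. Let $\Xi=\{\rv(c-x):c\in C\}$. For $\xi\in\RV^\times\setminus\Xi$ the ball $x+\rv^{-1}(\xi)$ is disjoint from $C$. Hence there is at most one increment with first coordinate $\xi$.

Now let $(\xi,\zeta)$ and $(\xi',\zeta')$ be increments with $v(\xi')>v(\xi)$. As $k$ has characteristic zero, there is an integer $m\geq1$ with $m\xi\notin\Xi$, and performing $(\xi,\zeta)$ exactly $m$ times yields the increment $(m\xi,m\zeta)$. Follow it by $(\xi',\zeta')$. The resulting increment still has first coordinate $m\xi$, so its second coordinate is still $m\zeta$. In other words, adding an element with leading term $\zeta'$ to an element with leading term $m\zeta$ has not changed the leading term. Thus $v(\zeta')>v(m\zeta)=v(\zeta)$.

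The same argument applies to $g$ on $Q$, whose increments are the reversed pairs. This proves \eqref{eq:order}.

\medskip
\emph{Step 4:} By \eqref{eq:order}, the rule $v(\xi)\mapsto v(\zeta)$ defines a strictly increasing bijection $\mu\colon\Delta(P)\to\Delta(Q)$. Both sets are final segments of $\Gamma$, so $\mu(\gamma+1)=\mu(\gamma)+1$ for all $\gamma\in\Delta(P)$.

Let $B=B_\delta(x)$ be disjoint from $A$, and put $\nu=\mu(\delta)-\delta$. The restriction of $\mu$ to $[\delta,\infty)$ is definable, since it can be computed from points of $B$. The definable set $\{\gamma\geq\delta:\mu(\gamma)\neq\nu+\gamma\}$ has no least element, so it is empty. This is \eqref{eq:scale} on $B$.
\end{proof}

\subsection{Hensel minimality and cell preparation}

We prove Theorem (B) in a form which also applies to admissible fields.

\begin{lettered}{(B)}
If $K$ is $0$-h-minimal and $\Gamma$ is definably well-ordered, then $K$ is $1$-h-minimal.
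\end{lettered}

\begin{proof}
Consider a family indexed by $\RV^n$ and definable over a small set $A\subseteq K$. Each member is prepared by a finite $A$-definable set, and by compactness finitely many of these sets suffice for all members. So (U) holds.

Now let $A\subseteq K\cup\RV$ be small and let $f\colon K\to K$ be $A$-definable. By $0$-h-minimality, the set $A_0=K\cap\acl(A\cap K)$ is full, and Proposition \ref{prop:functions} applies to $A_0$ and $f$. The balls on which \eqref{eq:scale} fails for every $\nu$ form a definable set, and each of them meets $A_0$. By compactness, a single finite $A$-definable set meets all of them. This is (T1).

A fibre of $f$ is infinite if and only if it contains a ball. So the set of $y$ with infinite fibre is definable. It is contained in the small set $A_0$, and hence is finite. This is (T2), and Theorem \ref{thm:criterion} concludes the proof.
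\end{proof}

We say that $K$ has \emph{definable Skolem functions} if every $A$-definable family of non-empty subsets of $K$, indexed by a subset of $K^m$ and with $A\subseteq K$, has an $A$-definable choice function. We say that $K$ \emph{has centres} if, for every small $A\subseteq K$, each ball algebraic over $A$ contains a point algebraic over $A$. The second property holds whenever algebraically closed subsets of $K$ are elementary substructures. In particular it follows from the first.

\begin{lettered}{(C)}
Every admissible field which has centres is $1$-h-minimal.
\end{lettered}

\begin{proof}
By Theorem (B), it suffices to prove $0$-h-minimality. Let $A\subseteq K$ be small. An $(A\cup\RV)$-definable subset of $K$ is a fibre of some $A$-definable $X\subseteq K\times\RV^n$. The tree $Z$ of balls cut by a fibre of $X$ is $A$-definable, and by Theorem (A) some finite set $C$ meets all its members. Let $L$ be the set of minimal balls in $Z$, and let
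\[
S=\{x\in K: B_\gamma(x)\in Z\text{ for all }\gamma\in\Gamma\}.
\]
The members of $L$ are pairwise disjoint and meet $C$, and $S\subseteq C$. So $L$ and $S$ are finite, and both are $A$-definable.

We claim that every $B\in Z$ contains a point of $S$ or a member of $L$. Suppose that $B\cap S=\emptyset$. For each $c\in C\cap B$ there is then a largest $\gamma_c$ with $B_{\gamma_c}(c)\in Z$. Choose $c$ with $\gamma_c$ maximal. A smaller ball in $Z$ contained in $B_{\gamma_c}(c)$ would contain some $c'\in C\cap B$ with $\gamma_{c'}>\gamma_c$. So $B_{\gamma_c}(c)$ belongs to $L$, which proves the claim.

Each member of $L$ is algebraic over $A$, and thus contains a point algebraic over $A$. These points, their conjugates over $A$ and the points of $S$ form a finite $A$-definable set meeting every ball in $Z$.
\end{proof}

\begin{remark}
The hypothesis on centres is close to being necessary. Suppose that $K$ is $0$-h-minimal and that a ball $D$ is algebraic over $A\subseteq K$. The union of the conjugates of $D$ is $A$-definable and cuts the parent of $D$. So this parent contains a point algebraic over $A$.
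\end{remark}

A \emph{cell} in $K^m\times K$ with \emph{centre} $c$ is a set
\[
\{(s,x)\in K^m\times K:\rv(x-c(s))\in R_s\},
\]
where $c\colon K^m\to K$ and $R\subseteq K^m\times\RV$ are definable, and $R$ is contained in $K^m\times\{0\}$ or in $K^m\times\RV^\times$. A function $f$ to $K$ is \emph{prepared} on the cell if there are integers $n\geq1$ and $a$, and a definable $\delta\colon K^m\to K$, such that on the cell
\begin{equation}\label{eq:prepared}\tag{E4}
n\,v(f(s,x))=v(\delta(s))+a\,v(x-c(s)).
\end{equation}
For cells of the first kind the last term is omitted.

\begin{lettered}{(D)}
Let $K$ be admissible with definable Skolem functions. Let $X\subseteq K^m\times K$ and $f_1,\dots,f_r\colon X\to K$ be definable. Then $X$ is a finite disjoint union of cells on which every $f_j$ is prepared.

If $K$ is minimal or Pas-minimal, each condition $\xi\in R_s$ has the form $\theta(\xi,e(s))$, for an $\cL_0$-formula $\theta$ and a definable map $e$.
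\end{lettered}

\begin{proof}
Extend the $f_j$ by zero. By Theorem (A), for each $s$ some finite set prepares $X_s$ and the functions $x\mapsto\rv(f_j(s,x))$. Its size can be bounded by compactness, so Skolem functions give definable maps $c_1,\dots,c_\ell$ whose values at $s$ form such a set.

Partition $X$ according to the least $i$ for which $v(x-c_i(s))$ is maximal, and according to whether $x=c_i(s)$. The pieces on which $x=c_i(s)$ are cells, and there we take $n=1$ and $\delta(s)=f_j(s,c_i(s))$.

Consider one of the other pieces, and write $c$ for $c_i$. For $(s,x)$ in it, the ball next to $c(s)$ which contains $x$ avoids all the points $c_1(s),\dots,c_\ell(s)$. The distances to these points are therefore constant on that ball. Hence the piece is a cell with centre $c$, and on it $\rv(f_j(s,x))$ depends only on $s$ and $\rv(x-c(s))$. The part where $f_j$ vanishes is a cell on which \eqref{eq:prepared} holds with $\delta=0$. So we may assume that $f_j$ does not vanish.

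Fix $s$. By (O), for each $\gamma$ the function $v(f_j(s,x))$ takes finitely many values on the part of the cell where $v(x-c(s))=\gamma$. Their number is bounded by saturation. Listed in increasing order, they are definable functions of $\gamma$. By Theorem \ref{thm:pres}, there are $n\geq1$ and finitely many pairs $(a,\delta)\in\ZZ\times K^\times$ such that every $x$ in the fibre satisfies
\[
n\,v(f_j(s,x))=v(\delta)+a\,v(x-c(s))
\]
for one of these pairs. By compactness, $n$ and the list of integers $a$ can be chosen independently of $s$. Skolem functions then provide the elements $\delta$ as definable functions of $s$. Partition the cell according to the first pair that works. This depends only on $s$ and $\rv(x-c(s))$, so the parts are cells with centre $c$. We do this for each $j$ in turn.

Finally, if $K$ is minimal or Pas-minimal, each set $\rv^{-1}(R_s)$ is $\cL_0$-definable. By compactness one formula serves for all $s$, and Skolem functions choose its parameters.
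\end{proof}

Condition (R) was used only in Case 1 of Proposition \ref{prop:local}. We do not know whether it can be removed. Does Theorem (A) hold for Pas-minimal Laurent fields with an arbitrary residue field of characteristic zero?

\end{document}
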